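\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TOTO}{\ensuremath{\mathsf{TOTO}}}
\newcommand{\TOOB}{\ensuremath{\mathsf{TOOB}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{What two orders can say about the cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
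A permutation can be encoded by two linear orders or by one bijection. Albert, Bouvel and F\'eray proved that a first-order property of the two orders which depends only on the cycle type is constant on permutations of large support.

We strengthen this theorem in three ways. First, \emph{every} first-order property of the two orders is equidistributed among conjugacy classes with few short cycles: its density in a class of $\Sym_n$ with $m_1$ fixed points and $m_2$ two-cycles differs from its density in $\Sym_n$ by at most $(\log n)^C\big((1+m_1)/\sqrt n+m_2/n\big)$. The powers of $n$ are optimal, and the logarithm cannot be removed. Second, either the property or its negation meets every conjugacy class of large support. Third, we determine the conjugation-invariant properties definable from the two orders in monadic second-order logic. The only new invariants are the sign and the size modulo an integer.
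\end{abstract}

{\it Keywords}: permutations, cycle type, first-order logic, monadic second-order logic, bounded-depth circuits.

\section{Introduction}

How much of the cycle structure of a permutation can be read from its diagram? The diagram of $\si\in\Sym_n$ is the set of points $(i,\si(i))$. It carries two linear orders, by position and by value, and these determine $\si$. But to follow a cycle one has to pass from the point of value $j$ to the point at position $j$, and this requires counting. A description which only compares points, as descriptions by patterns do, should therefore say little about cycles.

Albert, Bouvel and F\'eray \cite{ABF} made this precise. They compared the first-order theory of the two orders, called \TOTO, with the first-order theory of the bijection, called \TOOB. They proved that a set definable in both contains all or none of the permutations with sufficiently large support, and they listed these sets \cite[Theorems 43 and 44]{ABF}. Their argument uses the \TOOB{} sentence only through its invariance under conjugation. More recently, Jel\'inek and Opler \cite{JO} studied the monadic second-order (MSO) logic of the two orders, in which one may quantify over sets of points. They showed that it still cannot express the existence of a fixed point.

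These results concern sentences whose truth is \emph{determined} by the cycle type. They do not exclude a sentence which is strongly correlated with the cycle type, or one which holds for all long cycles and fails for all involutions. We show that \TOTO{} has no such sentence, and we extend the classification to MSO.
\medskip

Our main result (Theorem~\ref{thm:equi}) applies to an arbitrary \TOTO{} sentence $\phi$. Let $\bs_n$ be uniform in $\Sym_n$, and let $\bs_\la$ be uniform among permutations of cycle type $\la\vdash n$. If $\la$ has $m_j$ parts equal to $j$, then
\[
\big|\PP(\bs_\la\models\phi)-\PP(\bs_n\models\phi)\big|\le(\log n)^{C}\Big(\frac{1+m_1}{\sqrt n}+\frac{m_2}{n}\Big),
\]
where $C$ depends only on $\phi$. Nothing is assumed about longer cycles. For instance, \TOTO{} cannot tell a uniform permutation from a uniform product of $n/3$ disjoint $3$-cycles. It follows that every \TOTO{} property of $\bs_n$ is asymptotically independent of the whole cycle type (Corollary~\ref{cor:indep}). The powers of $n$ are optimal. One might hope that $m_1=o(\sqrt n)$ and $m_2=o(n)$ already force the difference to tend to $0$, but we show that this is false (Proposition~\ref{prop:sharp}).

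Universality results for conjugation-invariant permutations are known for particular statistics, such as pattern counts and monotone subsequences; see \cite{Dubach,FK,HR,Kammoun}. Here there is in general no limit to identify, since $\PP(\bs_n\models\phi)$ need not converge \cite{FW,MSV}. We instead view $\phi$ as a bounded-depth circuit, and combine the methods of Linial, Mansour and Nisan \cite{LMN} and Braverman \cite{Braverman} with characters of $\Sym_n$. The key step is to show that the first Fourier matrices of such a circuit are very close to matrices of small rank.
\medskip

Our second result (Theorem~\ref{thm:meet}) covers all cycle types of large support, including those with many fixed points or $2$-cycles. For each \TOTO{} sentence $\phi$, either $\phi$ has a model of every such cycle type, or $\neg\phi$ does. When $\phi$ is invariant under conjugation, this is \cite[Theorem 43]{ABF}.
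\medskip

Our third result (Theorem~\ref{thm:mso}) lists the conjugation-invariant sets definable in MSO. They are generated by the sets found in \cite{ABF}, the sign, and congruence conditions on the size. This contains the theorem of Jel\'inek and Opler on fixed points. For MSO the invariance hypothesis is essential: there is an MSO sentence which holds for an \emph{involution} exactly when it has a fixed point (Proposition~\ref{prop:invol}).
\medskip

Our method compares a conjugacy class with the uniform measure, and does not settle the following question.

\begin{question}
Let $\la,\la'\vdash n$ have no part equal to $1$ and the same number of parts equal to $2$. Must $\PP(\bs_\la\models\phi)-\PP(\bs_{\la'}\models\phi)$ tend to $0$ as $n\to\infty$, for every \TOTO{} sentence $\phi$?
\end{question}

Section~\ref{sec:prelim} recalls what we need about logic and circuits. The three results are proved in Sections~\ref{sec:equi}, \ref{sec:meet} and~\ref{sec:mso}, which can be read independently.
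\medskip

{\em Notation:} the \emph{support} of a permutation consists of the elements that it moves. We write $[n]=\{1,\dots,n\}$, and $\iota_n$ for the identity of $\Sym_n$. For a function on $\Sym_n$, the symbols $\EE$ and $\|\cdot\|_p$ refer to $\bs_n$, while $\EE_\la$ refers to $\bs_\la$. Logarithms are in base $2$.

\section{Sentences and circuits}\label{sec:prelim}

\subsection{Equivalent permutations}

A sentence speaks about the points of the diagram, using equality and the orders $<_P$ (position) and $<_V$ (value). We write $\si\sim_\ell\tau$ (resp.\ $\si\equiv_\ell\tau$) if $\si$ and $\tau$ satisfy the same first-order (resp.\ MSO) sentences of quantifier depth at most $\ell$. Both relations have finitely many classes \cite{EF}.

The \emph{inflation} $\pi[\si_1,\dots,\si_k]$ is obtained by substituting a small copy of $\si_i$, called a block, for the $i$-th point of $\pi$. The sum and skew sum are $\si\oplus\tau=12[\si,\tau]$ and $\si\ominus\tau=21[\si,\tau]$. Empty blocks are allowed. We use two facts.
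\begin{itemize}
\item[(L1)] Replacing a block by a $\sim_\ell$-equivalent one preserves the $\sim_\ell$-class of an inflation \cite[Proposition 28]{ABF}. The same holds for $\equiv_\ell$, with the same proof: in the Ehrenfeucht--Fra\"iss\'e game, Duplicator plays separately in each block, and choosing a set amounts to choosing a subset of each block.
\item[(L2)] For $N\ge2^\ell$, the sums of $N$ and of $N+1$ copies of a permutation are $\sim_\ell$-equivalent, and so are the skew sums \cite[Propositions 26 and 29]{ABF}.
\end{itemize}

\subsection{Comparison circuits}

Circuits have AND and OR gates of unbounded fan-in. They may use constants and negations, which do not count in the depth. The following results apply to any $F:\{0,1\}^N\to\{0,1\}$ computed in depth $d$ and size at most $2^s$, where $s\ge2$. Implied constants depend only on $d$.
\begin{itemize}
\item[(C1)] Let $p\le(10r)^{-d}$. Independently leave each variable free with probability $p$, and otherwise give it a uniform value. The restricted function has degree greater than $r$, as a real multilinear polynomial, with probability at most $2^{O(s)-r}$. This consequence of H{\aa}stad's switching lemma is in \cite{LMN}.
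\item[(C2)] For every $K$, the squared $L^2$ distance from $F$ to the polynomials of degree at most $K$, under the uniform measure, is at most $2^{O(s)-K^{1/d}/20}$ \cite{LMN}.
\item[(C3)] For every probability measure $\nu$ on $\{0,1\}^N$, there are a real polynomial $P$ and a circuit $e$ such that $\nu(e=1)\le2^{-s}$, and $P=F$ wherever $e=0$. The polynomial has degree $s^{O(1)}$ and satisfies $|P|\le2^{s^{O(1)}}$ on $\{0,1\}^N$. The circuit has depth $O(1)$ and size $2^{O(s)}$. See \cite[Lemma 8 and Proposition 9]{Braverman}, and also \cite{HS}.
\end{itemize}

For an integer $s\ge\max(2,\log n)$, let $\A(d,s)$ be the set of functions $\Sym_n\to\{0,1\}$ computed from the bits $\mathbf 1_{\si(i)<\si(j)}$ in depth at most $d$ and size at most $2^s$. The truth value of a fixed \TOTO{} sentence belongs to $\A(O(1),O(\log n))$. Indeed, if points are named by their positions, then quantifiers become gates of fan-in $n$, atoms $x<_Vy$ become inputs, and the other atoms become constants.

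\section{Equidistribution among conjugacy classes}\label{sec:equi}

\subsection{Statement of the results}

\begin{theorem}\label{thm:equi}
For every \TOTO{} sentence $\phi$ there is a constant $C$ such that, for all $n\ge3$ and all $\la\vdash n$,
\[
\big|\PP(\bs_\la\models\phi)-\PP(\bs_n\models\phi)\big|\le(\log n)^{C}\Big(\frac{1+m_1(\la)}{\sqrt n}+\frac{m_2(\la)}{n}\Big).
\]
\end{theorem}

In particular, the failure of the convergence law \cite{FW} carries over to uniform $n$-cycles. Averaging over $\la$, with $\EE m_1=1$ and $\EE m_2=1/2$, gives the following.

\begin{corollary}\label{cor:indep}
With $\phi$ and $C$ as above, every conjugation-invariant set $E\subseteq\Sym_n$ satisfies
\[
\big|\PP(\bs_n\models\phi,\ \bs_n\in E)-\PP(\bs_n\models\phi)\,\PP(\bs_n\in E)\big|\le\frac{3(\log n)^C}{\sqrt n}.
\]
\end{corollary}

We do not try to optimize $C$. The next proposition shows that the powers of $n$ cannot be improved, and that some power of $\log n$ is needed in Theorem~\ref{thm:equi}.

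\begin{proposition}\label{prop:sharp}
There are \TOTO{} sentences $\phi_1,\phi_2,\phi_3$ with the following properties as $n\to\infty$.
\begin{enumerate}
\item $\PP(\bs_n\models\phi_1)\to1-1/e$, while $\PP(\bs_\la\models\phi_1)\to1$ if $m_1/\sqrt n\to\infty$.
\item $\PP(\bs_n\models\phi_2)\le1/3$, while $\PP(\bs_\la\models\phi_2)\to1$ if $m_1=O(\sqrt n)$ and $m_2\ge n/(\log n)^{1/10}$.
\item For $\phi_3$ and suitable sets $E$, the left-hand side in Corollary~\ref{cor:indep} is at least $c/(\sqrt n\log n)$, where $c>0$ is a constant.
\end{enumerate}
\end{proposition}

To prove the theorem, we replace the truth value of $\phi$ by a function $q$ which involves few irreducible characters (Section~\ref{ssec:local}). We then bound the coefficients of these characters in $q$ (Section~\ref{ssec:rank}) and add up their contributions (Section~\ref{ssec:proof}).

\subsection{Approximation by local functions}\label{ssec:local}

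As in \cite{HR}, a function on $\Sym_n$ is \emph{$k$-local} if it is a sum of functions each depending on at most $k$ of the values $\si(i)$. We call a real function \emph{$(d,s)$-tame} if it is $s$-local and can also be written as $\sum_jc_jf_j$, with $f_j\in\A(d,s)$ and $\sum_j|c_j|\le2^s$. The $f_j$ themselves need not be local. The sum and the product of two $(d,s)$-tame functions are $(d+1,2s)$-tame.

We need an approximation in $L^4$, because it will later be squared. To get it, we extend the noise operator to complex parameters, a device used in \cite{Pisier,MN,EI}.

\begin{lemma}\label{lem:L4}
For every $f\in\A(d,s)$ there is a $(d,s^{O(1)})$-tame function $g$ with $\|f-g\|_4\le2^{-s}$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be independent and uniform in $[0,1]$, let $\si_X$ be the permutation with the same relative order, and put $F=f(\si_X)$. Consider the orthogonal decomposition \cite[Chapter 8]{OD}
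\[
F=\sum_{j\ge0}F_j,\qquad F_j=\sum_{|U|=j}\ \sum_{S\subseteq U}(-1)^{|U\setminus S|}\,\EE[F\mid X_S],
\]
where $X_S=(X_i)_{i\in S}$. Here $F_0+\dots+F_K$ is the projection of $F$ on the sums of functions of $K$ coordinates.

Put $r=2s+4$. If we compare the $X_i$ using only their first $b$ binary digits, we change $F$ with probability at most $n^22^{-b}$. For $b=O(s)$, the result is a circuit in the digits, of depth $d+O(1)$ and size $2^{O(s)}$. Hence (C2) gives some $K=s^{O(1)}$ with
\begin{equation}\label{eq:tail}
\Big\|\sum_{j>K}F_j\Big\|_2\le4^{-r}.
\end{equation}
For $z\in\mathbb C$, let $T_z=\prod_i(zI+(1-z)\EE_i)$, where $\EE_i$ integrates out $X_i$. This operator multiplies $F_j$ by $z^j$.
\smallskip

{\em Step 1: $T_z$ is a contraction of complex $L^4$ for $z$ in the convex hull $\Omega$ of $\{1\}\cup\{|z|\le1/4\}$.}
By Fubini's theorem it is enough to treat one coordinate, and by convexity we may then assume $|z|\le1/4$. For $a,u\in\mathbb C$ we have
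\[
|a+u|^4=|a|^4+4|a|^2\re(\bar au)+R(a,u),
\]
where $R(a,u)=2|au|^2+(2\re(\bar au)+|u|^2)^2$. Since $|au|^2\le R(a,u)/2$ and $|u|^4\le4R(a,u)$, we get
\[
R(a,zu)\le|z|^2\big(10|au|^2+2|u|^4\big)\le13|z|^2R(a,u)\le R(a,u).
\]
So $\EE|a+zu|^4\le\EE|a+u|^4$ when $a$ is constant and $u$ is centered, as required.
\smallskip

{\em Step 2: approximating $F$.}
Put $\delta=1/(4K)$, $T=T_{1-\delta}$ and $H=\sum_{i=0}^{r-1}(I-T)^iF$, so that $\|H\|_\infty\le2^r$. The function $F-TH=(I-T)^rF$ is bounded by $2^r$. Its $L^2$ norm is at most $2\cdot4^{-r}$, by \eqref{eq:tail} and because $1-(1-\delta)^j\le1/4$ for $j\le K$. Therefore
\[
\|F-TH\|_4\le(2\cdot2^{-r})^{1/2}\le2^{-s-1}.
\]
The function $\psi(w)=1-(1-w)^{1/10}$ maps the open unit disc into $\Omega$, since $|1-2^{1/10}e^{i\theta}|<1/4$ for $|\theta|\le\pi/20$. Expand $T_{\psi(w)}H=\sum_mA_mw^m$. By Step 1 and Cauchy's formula, $\|A_m\|_4\le2^r$. Let $w_0=1-\delta^{10}$, so that $\psi(w_0)=1-\delta$, and put $G=\sum_{m\le k}A_mw_0^m$. For a suitable $k=s^{O(1)}$,
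\[
\|TH-G\|_4\le2^rw_0^k\,\delta^{-10}\le2^{-s-1}.
\]
Thus $\|F-G\|_4\le2^{-s}$. As $\psi(0)=0$ and $\psi$ has nonnegative Taylor coefficients, $G=\sum_{j\le k}c_jF_j$ with $0\le c_j\le r$. So $G$ is a linear combination of the $\EE[F\mid X_S]$ with $|S|\le k$, and the absolute values of the coefficients sum to at most $r(2n+1)^k=2^{s^{O(1)}}$.
\smallskip

{\em Step 3: returning to permutations.}
Put $g=\EE[G\mid\si_X]$, so that $\|f-g\|_4\le2^{-s}$. It remains to show that $g_S=\EE\big[\EE[F\mid X_S]\bigm|\si_X\big]$ is $|S|$-local and is an average of members of $\A(d,s)$.

The variable $X_i$ is the $\si_X(i)$-th order statistic, and the order statistics are independent of $\si_X$. Hence $g_S(\si)$ depends only on the $\si(i)$ with $i\in S$.

Next, $g_S$ is the conditional mean of $f$ at the permutation obtained by replacing the $X_j$, $j\notin S$, with fresh independent variables. Insert the fresh variables one at a time in the sorted list of all $n$ old variables. Each goes at the bottom or immediately above a variable already present, and these possibilities are equally likely. The sequence of these choices, recorded by the names of the variables, is thus independent of $\si_X$. Fix this sequence. The final list consists of an initial block of fresh variables and of one block starting with each old variable. The content and internal order of the blocks do not depend on $\si_X$. So each comparison in the new permutation is either a constant or a fixed comparison in $\si_X$. Substituting these in the circuit for $f$ gives a member of $\A(d,s)$.
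\end{proof}

A conjugacy class may have very small measure, so an approximation under the uniform measure is not enough. Braverman's construction \cite{Braverman} turns it into a one-sided approximation.

\begin{lemma}\label{lem:sandwich}
For every $f\in\A(d,s)$ and $\la\vdash n$, there is an $(O(1),s^{O(1)})$-tame function $q$ with $\|q\|_2\le2$ and
\[
\EE_\la f-\EE f\ \ge\ \EE_\la q-\EE q-5\cdot2^{-s}.
\]
\end{lemma}

\begin{proof}
Apply (C3), with $\nu$ the average of the laws of the comparison bits of $\bs_n$ and of $\bs_\la$. We obtain $P$ and $e$ with $\EE e+\EE_\la e\le2\cdot2^{-s}$.

We may take $P$ multilinear, of degree $D=s^{O(1)}$. It has at most $(n^2+1)^D$ monomials, each of which is a $2D$-local conjunction. By M\"obius inversion, its coefficients are bounded by $2^D\max|P|$. So $P$ is $(1,s^{O(1)})$-tame. Lemma~\ref{lem:L4}, applied to $e$ with a larger parameter $s^{O(1)}$, gives an $(O(1),s^{O(1)})$-tame $g$ with $\|P(g-e)\|_4\le2^{-s}$. Put
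\[
h=P(1-g),\qquad q=2h-h^2,\qquad b=P(1-e)=f(1-e).
\]
Then $q$ is $(O(1),s^{O(1)})$-tame. We have $q\le1$ everywhere, and $q=0$ wherever $f=e=0$. Hence $q\le f+e$, and $\EE_\la q\le\EE_\la f+\EE_\la e$.

Since $b$ takes values in $\{0,1\}$, we have $q-b=2(1-b)(h-b)-(h-b)^2$. As $\|h-b\|_4\le2^{-s}$, this gives $\|q-b\|_2\le3\cdot2^{-s}$. Therefore $\|q\|_2\le2$ and $\EE q\ge\EE f-\EE e-3\cdot2^{-s}$. The lemma follows.
\end{proof}

\subsection{Fourier matrices of small rank}\label{ssec:rank}

Let $[n]_t$ be the set of $t$-tuples of distinct elements of $[n]$. We now show that the mean of a comparison circuit, given the values at $t$ positions, varies very smoothly with these values. The use of restrictions resembles their use in the coin problem \cite{CGR}.

\begin{lemma}\label{lem:rank}
Let $1\le t\le\min(s,n)$. There is a space $V$ of real functions on $[n]_t$, of dimension $s^{O(t)}$, with the following property. For all $f\in\A(d,s)$ and $\mathbf i\in[n]_t$, the function $\mathbf a\mapsto\EE[f\mid\bs_n(\mathbf i)=\mathbf a]$ is uniformly within $2^{-s}$ of an element of $V$.
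\end{lemma}

\begin{proof}
A tuple $\mathbf a$ cuts the remaining values into $t+1$ \emph{gaps}, of sizes $g_0,\dots,g_t\ge0$ with sum $n-t$. Let $r$ be a large constant multiple of $s^2$, and put $Q=(10r)^{d+2}$. Cover $\{0,\dots,n\}$ by consecutive disjoint integer intervals $[b,b+c]$, starting from $b=0$, where
\[
c=\Big\lfloor\frac{b}{t(Q+1)}\Big\rfloor .
\]
The left endpoints grow geometrically, so there are $O(tQ\log n)$ intervals.

The \emph{cell} of $\mathbf a$ records the relative order of its entries, the first index $*$ of a largest gap, and, for each $u\ne*$, the interval $[b_u,b_u+c_u]$ containing $g_u$. There are $s^{O(t)}$ cells. Let $V$ consist of the functions which are, on each cell, polynomials of degree at most $r$ in $(g_u)_{u\ne*}$. Its dimension is $s^{O(t)}$.

Fix $f$, $\mathbf i$ and a nonempty cell. To sample $\bs_n$ given $\bs_n(\mathbf i)=\mathbf a$, we may distribute the other $n-t$ positions uniformly among the gaps, and order each gap by an independent uniform linear order $\prec$ on these positions. We do this in three stages, of which only the last depends on the choice of $\mathbf a$ in the cell.
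\begin{enumerate}
\item Choose $\prec$, and choose uniformly disjoint sets $A_u,B_u$ ($u\ne*$) of these positions, with $|A_u|=b_u-Qc_u$ and $|B_u|=(2Q+1)c_u$. There is enough room, since $|A_u|+|B_u|\le g_u+g_*/t$ for any tuple of the cell. Positions in $A_u$ go to gap $u$, and positions outside all the sets go to gap $*$. Each $j\in B_u$ has a bit $y_j$, and goes to gap $u$ if $y_j=1$ and to gap $*$ otherwise.
\item In each $B_u$, choose uniformly $Qc_u$ bits to be $1$ and $Qc_u$ bits to be $0$. This leaves $c_u$ free bits.
\item In each $B_u$, choose uniformly $g_u-b_u$ free bits to be $1$, and set the others to $0$.
\end{enumerate}
Gap $u$ receives exactly $g_u$ positions, and by symmetry the distribution is the required one.

After the first stage, each comparison depends on at most two bits. So $f$ becomes a circuit in the $y_j$, of depth $d+2$ and size $2^{O(s)}$. The second stage is the random restriction of (C1) with $p=1/(2Q+1)$, conditioned on the numbers of ones, zeros and free bits in each $B_u$ being equal to their means. A multinomial distribution with integer means has its mode at these means, so this condition has probability at least $(n+1)^{-2t}$. Hence the restricted function has degree at most $r$, except with probability $(n+1)^{2t}2^{O(s)-r}\le2^{-s}$.

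In the third stage, a monomial with $k_u$ free variables from each $B_u$ has mean
\[
\prod_{u\ne*}\binom{g_u-b_u}{k_u}\Big/\binom{c_u}{k_u}.
\]
This is a polynomial of degree $\sum_uk_u$ in the gap sizes. Thus the non-exceptional outcomes of the first two stages contribute a polynomial of degree at most $r$, and the others contribute at most $2^{-s}$.
\end{proof}

Let $\chi^\mu$ be the irreducible character of $\Sym_n$ indexed by $\mu$. We refer to \cite{Sagan} for the representation theory used below.

\begin{lemma}\label{lem:coeff}
Let $q$ be $(d,s)$-tame, with $s\le n/2$ and $\|q\|_2\le2$. Let $\mu\vdash n$ and $t=n-\mu_1\ge1$. Then $\EE[q\chi^\mu]=0$ if $t>s$, and otherwise
\[
\big|\EE[q\chi^\mu]\big|\le\big(s^{O(1)}/\sqrt n\big)^t .
\]
\end{lemma}

\begin{proof}
Let $\pi_k$ be the permutation representation on $[n]_k$. By Young's rule, it contains the irreducible representation $\mu$ if and only if $k\ge t$. An $s$-local function is a linear combination of matrix entries of $\pi_s$, so the first assertion follows from Schur orthogonality.

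Let now $t\le s$. The dimension $D$ of the representation $\mu$ satisfies
\[
(n/2t)^t\le\binom{n-t}{t}\le D\le n^t .
\]
For the middle inequality, build a standard tableau by putting $1,\dots,t$ in the first row and choosing freely which $t$ other entries lie below that row.

Consider the matrix $M=\EE[q\,\pi_t]$. Its entry $(\mathbf a,\mathbf i)$ is $\frac{(n-t)!}{n!}\EE[q\mid\bs_n(\mathbf i)=\mathbf a]$. Write $q=\sum_jc_jf_j$ as in the definition of tameness, and apply Lemma~\ref{lem:rank} to each $f_j$ with $3s^2$ in place of $s$. The space $V$ is the same for all $f_j$ and all $\mathbf i$. So $M=R+N$, where $\rank R\le s^{O(t)}$ and the entries of $N$ are bounded by $2^{s-3s^2}\le n^{-2t}$. In Frobenius norm, $\|N\|\le n^{-t}$.

Let $M',R',N'$ be the orthogonal compressions of these matrices to one copy of the representation $\mu$ in $\pi_t$. Then $\tr M'=\EE[q\chi^\mu]$, and Plancherel's formula gives $D\|M'\|^2\le\|q\|_2^2\le4$. By the Cauchy--Schwarz inequality,
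\begin{align*}
|\tr M'|&\le\sqrt{\rank R'}\,\big(\|M'\|+\|N'\|\big)+\sqrt D\,\|N'\|\\
&\le s^{O(t)}\big(2(2t/n)^{t/2}+n^{-t}\big)+n^{-t/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the equidistribution theorem}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
We may assume that $n$ is large. Let $f$ be the truth value of $\phi$ or of $\neg\phi$, and let $q$ be given by Lemma~\ref{lem:sandwich}. It is $(O(1),k)$-tame for some $k=(\log n)^{O(1)}$, where implied constants now depend only on $\phi$. Expanding the class function $\la\mapsto\EE_\la q$ in characters gives
\[
\EE_\la q-\EE q=\sum_{\mu\ne(n)}\EE[q\chi^\mu]\,\chi^\mu(\la).
\]

Let $N_u$ be the number of $u$-element sets left invariant by a permutation of type $\la$, so that $\sum_uN_ux^u=\prod_j(1+x^j)^{m_j}$. Suppose that $\mu_1=n-t$. The Jacobi--Trudi formula writes $\chi^\mu$ as a signed sum of at most $(t+1)!$ permutation characters. Each of them counts certain ordered partitions of $[n]$ into at most $t+1$ invariant blocks, the first of size at least $n-t$. Choosing the complement of the first block, and then splitting it, we find
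\[
|\chi^\mu(\la)|\le(t+1)!\,t^t\sum_{u\le t}N_u .
\]
There are at most $2^t$ such partitions $\mu$. By Lemma~\ref{lem:coeff}, only the values $t\le k$ contribute, and there is some $x=(\log n)^{O(1)}/\sqrt n\le1/2$ such that
\[
|\EE_\la q-\EE q|\le\sum_{t\ge1}x^t\sum_{u\le t}N_u=\frac{\prod_j(1+x^j)^{m_j}}{1-x}-1\le e^{2y}-1,
\]
where $y=(1+m_1)x+m_2x^2+nx^3$. If $y\le1/2$, this is at most $4y$, and Lemma~\ref{lem:sandwich} yields
\[
\EE_\la f-\EE f\ge-4y-5/n .
\]
The last inequality is trivial if $y>1/2$. Applying it to both $\phi$ and $\neg\phi$ proves the theorem, because $nx^3=(\log n)^{O(1)}/\sqrt n$.
\end{proof}

\begin{remark}
We only used that $\phi$ is computed by comparison circuits of bounded depth and polynomial size. The theorem therefore remains true if sentences may also use arbitrary numerical predicates on positions, such as addition and multiplication.
\end{remark}

\subsection{Sharpness}

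We now prove Proposition~\ref{prop:sharp}. A uniform $i$-element subset of $[n]$ contains no two consecutive integers with probability
\begin{equation}\label{eq:birthday}
\binom{n-i+1}{i}\Big/\binom ni\le e^{-i(i-1)/n},
\end{equation}
and this probability tends to $e^{-x^2}$ if $i/\sqrt n\to x$.

\begin{proof}[Proof of part 1]
Let $\phi_1$ say that $\si(i+1)=\si(i)+1$ for some $i$. The limit $1-1/e$ is classical; see \cite{DEG}. The fixed points of $\bs_\la$ form a uniform $m_1$-element set, so the second assertion follows from \eqref{eq:birthday}.
\end{proof}

For part 2, we use intervals of positions to encode a relation on a small set, in the spirit of \cite{MSV}.

\begin{proof}[Proof of part 2]
Let $p_i$ be the point at position $i$, let $q_i$ be the point of value $i$, and let $r_i$ be the point immediately to the right of $q_i$. Given an interval $W$ of positions and a point $p$, let $p^W$ be the lowest point above $p$ whose position is in $W$. Say that $W$ \emph{links} the initial segments $A=\{p_1,\dots,p_K\}$ and $B=\{q_1,\dots,q_{K'}\}$ if $K=K'$ and the points $p_1^W,r_1^W,\dots,p_K^W,r_K^W$ exist and have strictly increasing positions.

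This is a first-order condition on the endpoints of $A$, $B$ and $W$: it says that two definable maps are increasing and that their images alternate. When it holds, the bijection $p_i\mapsto q_i$ is definable from these endpoints. So a sentence $\phi_2$ can say that there are disjoint linked segments $A$ and $B$ with the following property:
\begin{itemize}
\item[$(\ast)$] some four indices occur consecutively, in the same order, in the list of $[K]$ sorted by $\si(i)$ and in the list sorted by $\si^{-1}(i)$.
\end{itemize}

For $\bs_n$ and a fixed $K$, given that $A$ and $B$ are disjoint, the two lists are independent and uniform. Hence
\[
\PP(\bs_n\models\phi_2)\le\sum_{K\ge4}\frac{(K-3)^2(K-4)!}{K!}\le\sum_{K\ge4}\frac1{K(K-1)}=\frac13 .
\]

Now let $\si=\bs_\la$. Put $K=\lfloor\sqrt{\log n}\rfloor$, $w=\lfloor n^{1/6}\rfloor$ and $\varepsilon=2m_2/n$, so that $\varepsilon^4K\to\infty$. View $\si$ as a uniformly labelled union of cycles. Reveal, one label at a time, the values $\si(j)$ for $j\le w^2$, and the values $\si^{-1}(i)$ and $\si(\si^{-1}(i)+1)$ for $i\le K$. The probability of meeting a fixed point or an accidental repetition is $O(w^2m_1/n+w^4/n)=o(1)$. Up to $o(1)$ in total variation, the revealed values are therefore independent and uniform in $[n]$, with one exception: each $i\le K$ is independently \emph{paired} with probability $\varepsilon$, and then $\si^{-1}(i)=\si(i)$. We work in this model.

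With probability $1-o(1)$, the segments $A$ and $B$ of length $K$ are disjoint, and the values of the $2K$ points $p_i,r_i$ are at distance more than $n/K^3$ from each other and from $n$. Consider the windows $W=(jw,(j+1)w]$ for $1\le j<w$. Each of them, with probability $1-o(1)$, has a value at most $n/K^3$ above each of these $2K$ values. In that case the $2K$ images are distinct, and their order by position is uniform. The windows are independent and $(2K)!=n^{o(1)}$, so with probability $1-o(1)$ one of them links $A$ and $B$.

Finally, cut $[n]$ into $K$ intervals of nearly equal length. Call an interval \emph{good} if it contains $\si(i)$ for exactly four paired indices, and neither $\si(i)$ nor $\si^{-1}(i)$ for any other $i\le K$. One interval is good with probability $(1+o(1))\varepsilon^4e^{\varepsilon-2}/24$, and two given intervals are good with $1+o(1)$ times the square of this probability. By Chebyshev's inequality, a good interval exists with probability $1-o(1)$, and it gives $(\ast)$.
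\end{proof}

\begin{proof}[Proof of part 3]
Call a point $p$ a \emph{witness} if no two points weakly to the left of $p$ have consecutive values, and no two points weakly below $p$ have consecutive positions. Let $\phi_3$ say that there is a witness, and let $f$ be its truth value. We show that $\Cov(f,m_1)\ge c/\sqrt n$. This suffices: we have $m_1=\sum_{j\ge1}\mathbf 1_{m_1\ge j}$ and $\PP(m_1\ge j)\le1/j!$, so we can take $E=\{m_1\ge j\}$ for some $j\le\log n$.

Let $\tau$ be obtained by deleting a uniform point of $\bs_n$, so that $\tau$ is uniform in $\Sym_{n-1}$. Let $\tau_i$ be obtained from $\tau$ by inserting a point at $(i,i)$. Then
\[
\Cov(f,m_1)=\frac1n\sum_{i=1}^n\EE[f(\tau_i)-f(\tau)]-\EE[f(\bs_n)-f(\tau)].
\]
Put $h=\lfloor\sqrt n\rfloor$ and $R=\lceil\sqrt n\log n\rceil$. By \eqref{eq:birthday}, outside an event of probability $O(n^{-2})$, all witnesses of $\tau$ and $\bs_n$ have both coordinates less than $R$. We neglect this event.

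Let $X$ be the largest $i$ such that no two of $\tau(1),\dots,\tau(i)$ are consecutive, and define $Y$ likewise for $\tau^{-1}$. The square $[1,2h]^2$ is empty in $\tau$ with probability tending to $e^{-4}$. Given this, the first $2h$ entries of $\tau$ and of $\tau^{-1}$ are independent uniform injective sequences in $(2h,n-1]$. So with probability tending to $e^{-4}(e^{-1}-e^{-4})^2>0$, the square is empty and $h\le X,Y<2h$. Then $\tau$ has no witness, whereas the new point is a witness of $\tau_i$ for every $i\le h$. This contributes at least $c'/\sqrt n$ to the first term, with $c'>0$.

A witness of $\tau$ can be lost in $\tau_i$ only if $i\le R$ and one of $\tau^{\pm1}(i-1)$, $\tau^{\pm1}(i)$ is less than $R$. The negative contribution to the first term is thus $O(R^2/n^2)$.

Lastly, fix a witness $p$ of $\bs_n$. It remains a witness of $\tau$ unless the deleted point is $p$, or its value lies between two of $\bs_n(1),\dots,\bs_n(R)$ that differ by $2$, or the same happens for the inverse. The expected number of such points is $O(R^2/n)$, so $\EE[f(\bs_n)-f(\tau)]\le O(R^2/n^2)$. Altogether, $\Cov(f,m_1)\ge c'/\sqrt n-O((\log n)^2/n)$.
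\end{proof}

\section{Meeting every conjugacy class of large support}\label{sec:meet}

\subsection{Statement and an absorption lemma}

\begin{theorem}\label{thm:meet}
For every $\ell$ there are an integer $M$ and a single $\sim_\ell$-class which meets every conjugacy class whose support has size at least $M$. Consequently, for every \TOTO{} sentence $\phi$ of depth $\ell$, either $\phi$ has a model in each of these conjugacy classes, or $\neg\phi$ does.
\end{theorem}

Let $*$ be $\oplus$ or $\ominus$. By (L1), the $\sim_\ell$-classes form a finite monoid under $*$. Call $\alpha$ \emph{$*$-full} if for every permutation $\xi$ there are $u,v$ with $\alpha\sim_\ell u*\xi*v$. Nonempty full permutations exist: take a product of representatives of all classes. Inversion exchanges the two orders, so it respects $\sim_\ell$. It also sends sums to sums and skew sums to skew sums, and hence preserves fullness.

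The next lemma is a standard fact on the minimal ideal of a finite aperiodic monoid.

\begin{lemma}\label{lem:absorb}
If $\alpha$ and $\alpha'$ are $*$-full, then $\alpha*\xi*\alpha'\sim_\ell\alpha*\alpha'$ for every $\xi$.
\end{lemma}

\begin{proof}
We compute in the monoid, where $z^N=z^{N+1}$ for all $z$ and large $N$, by (L2). If $c=ucv$, then $c=u^Ncv^N$, and so $uc=c=cv$.

Let $a,x,b$ be the classes of $\alpha,\xi,\alpha'$. By fullness, $a=u(axb)v$ and $b=u'(ab)v'$ for some $u,v,u',v'$. The rule above gives $a=axbv$ and $b=u'ab$. Hence $ab=axbvb=(axu')(ab)(vb)$. Using the rule again, $ab=axu'ab=axb$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
Let $\alpha$ be $\oplus$-full of size $a$, let $\beta$ be $\ominus$-full of size $b$, and put $h=2a+2b$. By Lemma~\ref{lem:absorb} and (L1), the permutations
\[
\omega(\xi,\eta)=(\alpha^{-1}\oplus\alpha^{-1})\ominus\beta\ominus\xi\ominus\beta^{-1}\ominus(\alpha\oplus\eta\oplus\alpha)
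\]
are all $\sim_\ell$-equivalent. We show that they realize every cycle type $\la\vdash n$ whose support has size at least $M=7h$.

Suppose first that $m_2(\la)\ge2a+b$. With $\gamma=(\alpha^{-1}\oplus\alpha^{-1})\ominus\beta$, we have $\omega(\xi,\emptyset)=\gamma\ominus\xi\ominus\gamma^{-1}$. Its cycles are those of $\xi$ together with $2a+b$ cycles of length $2$. A suitable $\xi$ therefore gives the type $\la$.

Otherwise, the cycles of length at least $3$ cover at least $5h$ points. We take $\xi$ empty and $\eta$ of size $n-h-2a$. The points outside $\eta$ define a fixed partial injection of $[n]$. As $\eta$ varies, $\omega(\emptyset,\eta)$ runs over all permutations extending it. The partial injection maps intervals bijectively as follows:
\begin{gather*}
(h,h+a]\to(0,a]\to(n-2a,n-a],\\
(a,2a]\to(n-a,n]\to(n-h-a,n-h],\\
(2a,h]\to(n-h,n-2a].
\end{gather*}
These eight intervals are disjoint, since $n\ge2(h+a)$. So the partial injection consists of $h$ disjoint directed paths, each with at most three vertices.

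A cycle of length $j\ge3$ contains $\lfloor j/3\rfloor\ge j/5$ disjoint paths with three vertices. A permutation of type $\la$ thus contains $h$ such paths. After relabelling, it extends the partial injection, and so equals $\omega(\emptyset,\eta)$ for some $\eta$.
\end{proof}

\section{Monadic second-order logic}\label{sec:mso}

\subsection{Statement of the classification}

Following \cite{ABF}, let $\mathcal C_\la$ be the set of permutations of cycle type $\la$, and let $\mathcal D_\la$ be the union of the $\mathcal C_{\la\cup(1^k)}$ over $k\ge0$. The sets definable in both \TOTO{} and \TOOB{} are the finite Boolean combinations of these \cite[Theorem 44]{ABF}.

\begin{theorem}\label{thm:mso}
A conjugation-invariant set of permutations is definable by an MSO sentence on the two orders if and only if it is a finite Boolean combination of
\begin{itemize}
\item sets $\mathcal C_\la$ and $\mathcal D_\la$,
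\item the set of even permutations,
\item sets $\{\si:|\si|\equiv r\pmod m\}$.
\end{itemize}
In particular, for permutations of large support, membership depends only on the sign and on the size modulo a fixed integer.
\end{theorem}

The listed sets are definable. For $\mathcal C_\la$ and $\mathcal D_\la$ this is in \cite{ABF}. For the others, MSO on ordered structures can count the tuples satisfying a formula modulo $m$ \cite[Section 3.1]{JO}, and we apply this to points and to inversions.

For the converse, fix a conjugation-invariant set $E$ defined by an MSO sentence. Choose $\ell$ such that $\equiv_\ell$ preserves both $E$ and the sign. On each $\Sym_n$, let $\approx$ be the equivalence relation generated by conjugacy and $\equiv_\ell$. It also preserves $E$ and the sign.

\subsection{Changing the cycle type}

Choose $a\ge5$ such that $a!$ exceeds the number of $\equiv_\ell$-classes. There are then distinct $\alpha,\beta\in\Sym_a$ with $\alpha\equiv_\ell\beta$. By finiteness and (L1), there are also $j_0,m\ge1$ such that
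\begin{equation}\label{eq:pump}
\iota_j\equiv_\ell\iota_{j+m}\qquad\text{for all }j\ge j_0 .
\end{equation}
Call a set $A\subseteq[n]$ \emph{free} for $\si$ if $\si(A)\cap A=\emptyset$.

\begin{lemma}\label{lem:three}
Let $\si$ have support of size at least $3a$, and let $\gamma$ be a $3$-cycle whose support is free for $\si$. Then $\si\gamma\approx\si$, and $\si\gamma$ has the same support as $\si$.
\end{lemma}

\begin{proof}
A free set $A$ remains free when we add a point of the support outside $A\cup\si(A)\cup\si^{-1}(A)$. So the support of $\gamma$ lies in a free set $A$ of size $a$.

Enumerate $A$ as $u_1,\dots,u_a$, and relabel $[n]$ so that $u_i$ becomes $i$ and $\si(u_i)$ becomes $a+\alpha(i)$. The resulting conjugate of $\si$ is an inflation $\pi[\alpha,1,\dots,1]$. By (L1), it is equivalent to $\pi[\beta,1,\dots,1]$. Undoing the relabelling, we get $\si\approx\si\theta$, where $\theta(u_i)=u_{\alpha^{-1}\beta(i)}$ and $\theta$ is the identity outside $A$.

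Since $\si\theta(A)=\si(A)$, the set $A$ is still free and the support is unchanged. We may therefore repeat the operation. As the enumeration varies, $\theta$ runs over a nontrivial conjugacy class of the symmetric group of $A$. The subgroup generated by this class contains the alternating group, and hence $\gamma$.
\end{proof}

\begin{lemma}\label{lem:connect}
There is an integer $M$ such that any two permutations of the same size and sign, whose supports have size at least $M$, are related by $\approx$.
\end{lemma}

\begin{proof}
Put $u=j_0+m$ and $M=\max(3a,2u+4)$. Let $\si\in\Sym_n$ have support of size $k\ge M$.

Three points from distinct nontrivial cycles form a free set, and multiplying by a $3$-cycle on them merges the three cycles. By Lemma~\ref{lem:three}, we may thus assume that $\si$ has one or two nontrivial cycles. If it has two, take $y$ in a longest one and $x$ in the other. The set $\{x,y,\si^2(y)\}$ is free. Let $\gamma$ be the cycle $\si^2(y)\mapsto y\mapsto x\mapsto\si^2(y)$. Then $\si\gamma$ exchanges $\si(y)$ and $\si^2(y)$, and the rest of its support is one cycle.

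So we reach one of the types $(k,1^{n-k})$ and $(k-2,2,1^{n-k})$, which have opposite signs. Hence the $\approx$-class of $\si$ is determined by $n$, $k$ and the sign.

It remains to show that this class contains a permutation without fixed points. As $k-2u\ge4$, there are fixed-point-free permutations $\rho\in\Sym_{k-2u}$ of either sign. For one of them,
\[
\si\approx(\iota_u\ominus\iota_{n-k}\ominus\iota_u)\oplus\rho\ \equiv_\ell\ (\iota_{u+m}\ominus\iota_{n-k}\ominus\iota_{u-m})\oplus\rho .
\]
The first relation holds because $\iota_u\ominus\iota_{n-k}\ominus\iota_u$ has type $(2^u,1^{n-k})$, and the second follows from \eqref{eq:pump} and (L1). The last permutation has size $n$, and each of its three increasing blocks lies off the diagonal. So it has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
Fix permutations $\si_+$ and $\si_-$, even and odd respectively, with supports of size at least $M$. Let $n$ be large. By Lemma~\ref{lem:connect}, a permutation of size $n$ and sign $\pm$, with support of size at least $M$, is in $E$ exactly when $\si_\pm\oplus\iota_{n-|\si_\pm|}$ is. By \eqref{eq:pump}, this depends only on the sign and on $n$ modulo $m$.

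There is therefore a set $E_0$, defined by the sign and the size modulo $m$, such that the permutations in the symmetric difference $E'=E\mathbin{\triangle}E_0$ have bounded support. The set $E'$ is invariant under conjugation and is covered by finitely many sets $\mathcal D_\mu$. If $\rho$ has type $\mu$, then by \eqref{eq:pump} the set $\{j:\rho\oplus\iota_j\in E'\}$ is eventually periodic. So, up to finitely many sets $\mathcal C_\la$, the set $E'\cap\mathcal D_\mu$ is cut out of $\mathcal D_\mu$ by congruence conditions on the size. Thus $E'$, and hence $E$, has the required form.
\end{proof}

\subsection{Fixed points of involutions}

One could expect a common generalization of Theorems~\ref{thm:meet} and~\ref{thm:mso}: that one $\equiv_\ell$-class meets all conjugacy classes of large support with a given size and sign. The types $(2^N)$ and $(2^{N-2},1^4)$ have the same size and sign, so the next proposition shows that this is false.

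\begin{proposition}\label{prop:invol}
There is an MSO sentence on the two orders which holds for an involution if and only if it has a fixed point.
\end{proposition}

\begin{proof}
For an involution $\si$, reflection in the diagonal acts on the nonempty increasing subsequences of the diagram. It preserves the order along a subsequence, so an invariant subsequence consists of fixed points. Conversely, every nonempty set of fixed points is an invariant increasing subsequence. The number of nonempty increasing subsequences is thus congruent to $2^{m_1}-1$ modulo $2$. It is odd exactly when $\si$ has a fixed point.

This number has the parity of $|X|$, where $X$ is the set of points at which an odd number of increasing subsequences end. By induction from left to right, $X$ is the unique set with the following property: a point $p$ is in $X$ if and only if an even number of points of $X$ lie strictly below and to the left of $p$. Since MSO can express the parity of a set, it can say that $|X|$ is odd.
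\end{proof}

\end{document}
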